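# The sharp dimension range for uniqueness of holomorphic isometries from balls into classical domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Yuan proved that a holomorphic isometry from a ball of maximal dimension into a classical domain of rank at least two, not of type IV, is equivalent to Mok's embedding. For each such domain we determine exactly the dimensions $k$ for which every isometry from $\mathbb B^k$ is a linear slice of Mok's embedding. For type III the condition is $k\ge3$, whatever the rank. We also prove a sharp rationality theorem, and describe all isometries into type I domains for $k\ge4$.

## 1. Introduction

Let $D^I_{n,m}$, $D^{II}_n$ and $D^{III}_n$ be the sets of rectangular, skew-symmetric and symmetric matrices of operator norm less than one. Invariant metrics are normalized so that minimal discs have curvature $-2$. An *isometry* is a holomorphic map $F:\mathbb B^k\to D$ with $F^*\omega_D=\omega_{\mathbb B^k}$. Two isometries are *equivalent* if they differ by automorphisms of the source and target.

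**Known results.** Mok proved that isometries are algebraic [M1] and that $k\le d$, where $d+1$ is the genus of $D$. He also constructed an isometry $M:\mathbb B^d\to D$ [M2]. Type IV targets were treated in [CM, UWZ, XY]; they admit a second, irrational, isometry from $\mathbb B^d$. Yang [Y] proved that $M$ is the only isometry from $\mathbb B^d$, up to equivalence, for $D^I_{2,m}$ and $D^I_{3,m}$ with $m\ge3$ and for the exceptional domains. Ding and Yuan [DY] proved this for all classical domains of rank at least two that are not of type IV.

Those uniqueness theorems concern only $k=d$. Chan [C, §1] asked whether the isometries with $k<d$ are all slices of maximal ones, as they are for type IV [CM]. He also obtained a classification in low dimensions for certain domains of rank two.

**New results.** Call $F$ a *Mok slice* if it is equivalent to the restriction of $M$ to a linear subspace.

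**Theorem A.** *Let $D$ and $\kappa$ be as in the table, and let $1\le k\le d$. Every isometry $\mathbb B^k\to D$ is a Mok slice if and only if $k\ge\kappa$.*

| $D$ | $d$ | $\kappa$ |
|---|---|---|
| $D^I_{2,m}$, $m\ge3$ | $m+1$ | $4$ |
| $D^I_{n,m}$, $3\le n\le m$ | $n+m-1$ | $m+1$ |
| $D^{II}_n$, $n\ge5$ | $2n-3$ | $n+1$ |
| $D^{III}_n$, $n\ge3$ | $n$ | $3$ |

These are all the domains considered in [DY]. The case $k=d$ is the main theorem of [DY], which we do not use. Theorem A answers Chan's question for these domains in every dimension.

Put $a=2,4,1$ for types I, II, III respectively.

**Theorem B.** *Let $D$ be of type I, II or III and of rank at least two. Every isometry $\mathbb B^k\to D$ with $k\ge a+2$ is rational. This fails for each $k\le a+1$.*

**Theorem C.** *Let $k\ge4$ and $n,m\ge2$. Let $F:\mathbb B^k\to D^I_{n,m}$ be an isometry that is not a Mok slice. Possibly after transposing, which exchanges $n$ and $m$, we have $n\ge3$ and $k\le m$, and $F$ is equivalent to*
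$$(\delta,u)\longmapsto\big(G(\delta),\ \alpha(\delta)u\big),\qquad \delta\in\mathbb C,\ u\in\mathbb C^{k-1}.\tag{1}$$
*Here $u$ is a row, $G:\mathbb B^1\to D^I_{n,m-k+1}$ is an isometry with $G(0)=0$, and $\alpha$ is a holomorphic column with*
$$\alpha^*(I-GG^*)^{-1}\alpha=(1-|\delta|^2)^{-1}.\tag{2}$$
*Conversely, every such map is an isometry.*

**Method.** We study the Zariski closure $X$ of the image outside $D$. For $k\ge a+2$, the second spectral value stays bounded on all of $X$ (§3). This forces a strong degeneracy of the tangent spaces, which we classify (§4) and integrate (§§5–7).

The use of the polarized isometry equation on an algebraic closure follows [M1, CM]; see also [X]. The tangent condition is in the spirit of Bryant's work on Schubert forms [B].

## 2. Preliminaries

Let $\mathcal M$ be the ambient space of $n\times m$ matrices, with $m=n$ in types II and III. Put $\epsilon=1$ and $J=1$ in types I and III. Put $\epsilon=2$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in type II. The space $\mathcal M_2$ of $2\epsilon\times2\epsilon$ matrices of the given type has dimension $a+2$. We use the inner product $(Z,Z')=\epsilon^{-1}\operatorname{tr}ZZ'^*$ and identify skew matrices with bivectors.

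A linear automorphism of $D$ takes any $Z\in\mathcal M$ to $\operatorname{diag}(s_1J,s_2J,\dots)$ with $s_1\ge s_2\ge\dots\ge0$. These are the *spectral values* of $Z$. The generic norm is
$$N(Z,Z')=\sum_{j\ge0}(-1)^j(Q_jZ,Q_jZ'),\qquad N(Z):=N(Z,Z)=\prod_j(1-s_j^2).$$
Here $Q_jZ$ is the vector of $j\times j$ minors in types I and III, and $Z^{\wedge j}/j!$ in type II. We have $\omega_D=-i\partial\bar\partial\log N$.

Let $V=\mathbb C^{n+m}$ carry the standard Hermitian form of signature $(n,m)$. Identify $Z$ with the row space of $(I,Z)$. The closure $S$ of $\mathcal M$ in the Grassmannian is the compact dual, and $D$ consists of its positive definite members. The *lines* of $S$ through $Z$ are the closures of $Z+\mathbb CH$ with $\operatorname{rank}H=\epsilon$. The lines through $q\in S$ sweep out the cone
$$\mathcal V_q=\{q'\in S:\dim(q\cap q')\ge n-\epsilon\}.$$

Automorphisms of $D$ extend to $S$ and preserve lines. Their identity component is transitive on $D$. It acts on tangent vectors by maps $H\mapsto gHg'$, with $g'=g^t$ in types II and III.

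Throughout, $F:\mathbb B^k\to D$ is an isometry, and $X\subset S$ is the Zariski closure of its image. It is irreducible.

**Lemma 1.** *Suppose $F(0)=0$, and put $\pi=(dF_0)^*:\mathcal M\to\mathbb C^k$. Then $\pi\circ F=\mathrm{id}$, and*
$$N(Z,Z')=1-\langle\pi Z,\pi Z'\rangle\qquad(Z,Z'\in X\cap\mathcal M).\tag{3}$$
*Moreover $X\cap D=F(\mathbb B^k)$, so $\dim X=k$. Every line tangent to $X$ at a point of $D$ lies in $X$.*

*Proof.* Polarizing the isometry equation gives $N(F(z),F(w))=1-\langle z,w\rangle$. As in [CM, UWZ], the terms linear in $\bar w$ give $\pi F(z)=z$. Zariski density gives (3).

Let $Z\in X\cap D$. Then $|\pi Z|<1$, and $Z'=F(\pi Z)$ satisfies $N(Z)N(Z')/|N(Z,Z')|^2=1$. This ratio is invariant under automorphisms. Moving $Z'$ to $0$ shows that $Z=Z'$.

It suffices to prove the last claim at $0$. Suppose $|z|=1$ and $H=dF_0(z)$ has rank $\epsilon$. Then $(F(tz),H)=t$, so $s_1(F(tz))\ge|t|$. Since $\prod(1-s_j^2)=1-|t|^2$, we get $s_1=|t|$ and $s_2=0$. Thus $\|F(tz)\|=|t|$, and $F(tz)=tH$. ∎

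Note that $|\pi Z|$ is the length of the orthogonal projection of $Z$ onto $T_0X$.

We use the block notation
$$Z=\begin{pmatrix}bJ&x\\y&W\end{pmatrix},\qquad Z^\flat=\begin{pmatrix}bJ&x\\y&0\end{pmatrix},\qquad e=\begin{pmatrix}J&0\\0&0\end{pmatrix},$$
and put $\mathcal H=\{W=0\}$, a space of dimension $d$.

Suppose $0\in\mathcal V_q$ and $q\ne0$. After a linear automorphism, $q=\gamma^{-1}e$, where $\gamma=0$ denotes the point at infinity of the line $\mathbb Ce$. Put $h=1-\gamma b$ and $R=yJ^{-1}x/h$. Where $h\ne0$, the cone $\mathcal V_q$ is given by $W=-\gamma R$, and on it
$$N(Z)=1-\|Z^\flat\|^2+(1-|\gamma|^2)\|R\|^2.\tag{4}$$
Indeed, for $\gamma\ne0$ the matrix $Z-\gamma^{-1}e$ has rank $\epsilon$. Hence $Q_jZ=0$ for $j\ge3$, and $\|Q_2Z\|=\|\gamma^{-1}W\|=\|R\|$. The case $\gamma=0$ follows by continuity.

Mok's embedding $M$ is the map $Z^\flat\mapsto Z$ for $\gamma=-1$, defined on the unit ball of $\mathcal H$.

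**Lemma 2.** *$F$ is a Mok slice if and only if $X\subset\mathcal V_q$ for some $q\in\partial D$. If this holds and $F(0)=0$, then*
$$F(z)=F_1(z)+\frac{F_2(z)}{1+b(z)},$$
*with $F_1$ and $b$ linear and $F_2$ quadratic.*

*Proof.* The image of $M$ lies in $\mathcal V_{-e}$. Conversely, let $X\subset\mathcal V_q$ with $q\in\partial D$, and assume $F(0)=0$. A linear automorphism makes $\gamma=-1$. Then (4) gives $\|F(z)^\flat\|=|z|$. So $F^\flat$ is a linear isometry, and $F=M\circ F^\flat$. ∎

## 3. A global bound and rationality

Assume $F(0)=0$. Let $X^\circ$ be the set of smooth points of $X\cap\mathcal M$ at which $\pi|_X$ is a local biholomorphism. It is Zariski open in $X$, hence connected, and it contains $X\cap D$.

**Proposition 3.** *If $k\ge a+2$, then $s_2<1$ on $X^\circ$.*

*Proof.* Otherwise, by connectedness, $s_2(Z)=1$ for some $Z\in X^\circ$. Then $N(Z)=0$ and $|\pi Z|=1$, so $dN\ne0$ at $Z$ by (3). Spectral values are Lipschitz functions, so only one of them can equal $1$. Thus $s_1>1=s_2>s_3$, where $s_3=0$ if the rank is two.

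Bring $Z$ to diagonal form. Since $k>a+1$, there is a nonzero $H\in T_ZX$ whose leading $2\epsilon\times2\epsilon$ block has the form $\operatorname{diag}(cJ,0)$. The leading block of $Z+tH$ is then $\operatorname{diag}((s_1+tc)J,J)$. Passing to a submatrix does not increase singular values, so $s_2(Z+tH)\ge1$ for small $t$.

Therefore $N(Z+tH)\ge0$ for small $t$, with equality at $t=0$. It follows that $\partial\bar\partial N(H,\bar H)\ge0$. But $H$ is tangent to $X$, so (3) gives $\partial\bar\partial N(H,\bar H)=-|\pi H|^2<0$. ∎

Call a subspace $E\subset\mathcal M$ *thin* if no map $E\to\mathcal M_2$ of the form $H\mapsto gHg'$ is onto. Here $g$ is $2\epsilon\times n$, $g'$ is $m\times2\epsilon$, and $g'=g^t$ in types II and III.

**Corollary 4.** *If $k\ge a+2$, then $\pi|_X$ is birational, $F$ is rational, and $T_ZX$ is thin for every $Z\in X\cap D$.*

*Proof.* Let $Z\in X^\circ$ with $|\pi Z|<1$. Then $N(Z)>0$ and $s_2<1$, so $s_1<1$. By Lemma 1, $Z=F(\pi Z)$. Hence $\pi|_X$ has degree one, and its inverse $F$ is rational.

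If a tangent space were not thin, some morphism $X^\circ\to\mathcal M_2$, $Z\mapsto gZg'$, would be dominant. Its image would be dense in the Euclidean topology. This contradicts $s_2(gZg')\le\|g\|_{\rm op}\|g'\|_{\rm op}$. ∎

## 4. Thin subspaces

Regard $E\subset\mathcal M$ as a space of bilinear forms on $A\times B=\mathbb C^n\times\mathbb C^m$, with $B=A$ in types II and III. We write $A_j,B_j$ for subspaces of dimension $j$.

We say that $E$ *lies in a hook* if it vanishes on $A'\times B'$ for some subspaces of codimension $\epsilon$, with $B'=A'$ in types II and III. Equivalently, $E\subset\mathcal H$ in suitable bases.

We call $E$ *ruled* in the following cases.

- Type I: its restriction to $A'\times B$ or to $A\times B'$ has dimension at most one, for some hyperplane $A'$ or $B'$.
- Type II: its restriction to some hyperplane of $A$ has dimension at most two.

In type III no space is called ruled.

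**Proposition 5.** *Let $E$ be thin with $\dim E\ge a+2$. In type II assume also that $\dim E\ge7$ or $n=5$. Then $E$ lies in a hook or is ruled.*

Let $\mu:A\times B\to E^*$ be the evaluation map. Its values span $E^*$. Expressions such as $\mu(A,B_2)$ denote linear spans. We use three facts.

**(F1)** *If a bilinear map satisfies $\dim\mu(v,B)\le1$ for all $v$, then either $\dim\mu(A,B)\le1$, or it vanishes on $A\times B'$ for a hyperplane $B'$.* This is the standard fact that a linear space of maps of rank at most one has a common image or a common kernel.

**(F2)** *If a closed subvariety of a projective homogeneous variety meets the general translate of a $j$-dimensional closed subvariety, then one of its components meets every translate and has codimension at most $j$.* This is the usual dimension count.

**(F3)** *In types I and III, suppose $\dim\mu(A,w)\ge a+1$ for general $w$. Then for general planes $A_2,B_2$, the map $\mu$ kills a nonzero $v\otimes w\in A_2\otimes B_2$. In type III, $B_2=A_2$ and $w=v$.*

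To prove (F3), note that $\dim\mu(A,B_2)\ge a+2$. Otherwise the general spaces $\mu(A,w)$ would all coincide, forcing $\dim E=a+1$. By thinness, $\dim\mu(A_2,B_2)\le a+1$. So $\mu$ kills a nonzero tensor in $A_2\otimes B_2$, symmetric in type III.

For a holomorphic family of linear maps $\Phi_t$ of constant rank, $\dot\Phi_0(\ker\Phi_0)\subset\operatorname{im}\Phi_0$. Apply this to $\Phi_t(v\otimes w)=\mu(v+t\theta v,w)$, where $\theta:A_2\to A$ is arbitrary. In type III, deform both arguments. A kernel element of rank two would give $\mu(A,B_2)\subset\mu(A_2,B_2)$, which is impossible. This proves (F3).

*Proof of Proposition 5, type I.* First suppose $\dim\mu(v,B)\le2$ for all $v$. Given $v_1,v_2$, a general $B_2$ satisfies $\mu(v_i,B_2)=\mu(v_i,B)$. By thinness, any two of the two-dimensional spaces $\mu(v,B)$ meet nontrivially. If such spaces occur, they span $E^*$, which has dimension at least four. Hence they contain a common line $\ell$. If none occurs, take any line $\ell$. Applying (F1) modulo $\ell$ gives $\mu(A,B')\subset\ell$ for a hyperplane $B'$. So $E$ is ruled.

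By symmetry we may now assume that $\mu(v,B)$ and $\mu(A,w)$ have dimension at least three for general $v,w$. By (F3) and (F2), the locus $\{\mu(v,w)=0\}\subset\mathbb PA\times\mathbb PB$ has a component of codimension at most two. By our assumption it surjects onto neither factor. It is therefore a product of two hypersurfaces. Then $\mu$ vanishes on the product of their linear spans, so $E$ lies in a hook.

*Type III.* By (F1) and symmetry, $\dim\mu(A,w)\ge2$ for general $w$. By (F3), the common zero set of the quadrics in $E$ meets every line. So these quadrics have a common factor, which is linear because $\dim E>1$. Thus $E$ lies in a hook.

*Type II.* For any space $E$ of skew forms, let $\Gamma$ be the variety of lines $\langle v,w\rangle\subset\mathbb PA$ with $\mu(v,w)=0$. Put $E_v=\{\phi\in E:\phi(v,\cdot)=0\}$. Its codimension in $E$ is $\dim\mu(v,A)$. We need two observations.

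(i) Let $\Gamma_0\subset\Gamma$ be irreducible and closed, of codimension at most $j$ in $\operatorname{Gr}(2,A)$. Suppose its lines sweep out $Y\subset\mathbb PA$, of codimension $c$. Through each point of $Y$ they form a family of dimension at least $n-2-j+c$. Hence
$$\dim\mu(v,A)\le j-c\quad(v\in Y),\qquad 2c\le j.$$
If $2c=j$, these lines join any two points of $Y$. Then $Y$ is linear and $E$ vanishes on it.

(ii) If $\dim\mu(v,A)\ge j$ and $E_v$ restricts onto $\Lambda^2A_j^*$ for general $A_j$, then $E$ restricts onto $\Lambda^2(\mathbb Cv+A_j)^*$ for general $A_j$.

*Step 1. If $\dim E\ge3$ and $E$ restricts onto no $\Lambda^2A_3^*$, then $E$ vanishes on a hyperplane.*

For general $v$, (F1) and skew-symmetry give $\dim\mu(v,A)\ge2$. By (ii), $E_v=0$, so in fact $\dim\mu(v,A)\ge3$. Every bivector in $A_3$ is decomposable, so $\Gamma$ meets every $\operatorname{Gr}(2,A_3)$. Apply (F2) and (i) with $j=2$. The case $c=0$ is excluded, and $c=1$ gives the claim.

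*Step 2. The proposition holds for $n=5$. Moreover, in that case $\Gamma$ meets every $\operatorname{Gr}(2,A_4)$, and its lines lie in the union of a hyperplane and a line.*

The space $K=\ker(\Lambda^2A\to E^*)$ has dimension at most four and meets every $\Lambda^2A_4$ nontrivially. The spaces $A_4$ form a $\mathbb P^4$, and a bivector of rank four lies in only one $\Lambda^2A_4$. So $\Gamma\subset\mathbb PK$ has a component $\Gamma_0$ of dimension at least two that meets every $\operatorname{Gr}(2,A_4)$.

If $\Gamma_0$ is not linear, it is a nonplanar surface in $\mathbb PK=\mathbb P^3$. The components of the nonzero quadratic map $\tau\mapsto\tau\wedge\tau$ on $K$ vanish on $\Gamma_0$, so they are proportional. Hence $K\subset\Lambda^2A_4$ for a fixed $A_4$. Then $E|_{A_4}$ has dimension two, so $E$ is ruled, and all lines of $\Gamma$ lie in $\mathbb PA_4$.

If $\Gamma_0$ is linear, its lines have no common point, because a general $A_4$ would miss that point. So $\Gamma_0=\mathbb P\Lambda^2A_3$, and $E$ lies in a hook. If $\Gamma$ has another member $\tau$, then $K=\Lambda^2A_3+\mathbb C\tau$. If its line meets $\mathbb PA_3$, then $K$ lies in some $\Lambda^2A_4$. Otherwise it is the only other member of $\Gamma$.

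*Step 3. The case $\dim E\ge7$.* Dividing $A$ by the common kernel of $E$, we may assume that this kernel is zero. By Step 2 we may then assume $n\ge6$. Enlarging $E$ one form at a time, we may also assume that $\dim E|_{A_4}=5$ for general $A_4$.

Then $\dim E|_{A_5}\ge6$ for general $A_5$. Otherwise, exchanging basis vectors one at a time would show that $\mu(A_4,A_4)$ is independent of the general $A_4$, giving $\dim E=5$. So Step 2 applies to $E|_{A_5}$. In particular, some component $\Gamma_0$ of $\Gamma$ meets every $\operatorname{Gr}(2,A_4)$. Apply (i) to it with $j=4$.

Let $Y_3=\{[v]:\dim\mu(v,A)\le3\}$. Every point of $Y_3\cap\mathbb PA_5$ lies on a line of $\Gamma$ inside $\mathbb PA_5$. By Step 2, $Y_3\ne\mathbb PA$, and every irreducible hypersurface in $Y_3$ is a hyperplane.

If $c=1$ or $2$, it follows that $Y$ lies in a hyperplane $\mathbb PA'$. Every $A_3\subset A'$ has the form $A'\cap A_4$, so it contains a line of $\Gamma_0$. By Step 1, $E|_{A'}$ has dimension at most two or vanishes on a hyperplane of $A'$. These are the two desired conclusions.

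It remains to exclude $c=0$. In that case $\dim\mu(v,A)=4$ for general $v$, so $\dim E_v\ge3$. By (ii) and Step 1, $E_v\subset\beta\wedge A^*$ for some $\beta\in A^*$. Thus $E\supset\beta\wedge L$ for a four-dimensional $L\subset A^*$ containing $\beta$.

For general $w$, the four-dimensional space $\{\phi(w,\cdot):\phi\in E\}$ therefore meets $L$ in dimension at least three. So (F1) applies to the map $A\times E\to A^*/L$, $(w,\phi)\mapsto\phi(w,\cdot)$. Its values span $A^*/L$, of dimension at least two. Hence a hyperplane of $E$ lies in $\Lambda^2L$. Since $\dim E\ge7$, we get $E\supset\Lambda^2L$, contradicting thinness. ∎

## 5. Tangent spaces that are not ruled

For a matrix $\eta$ of linear forms, let $\operatorname{rk}\eta$ denote the dimension of the span of its entries.

**Lemma 6.** *Let $E\subset\mathcal H$ be a space that is not ruled, with $\dim E\ge a+2$. Let $\xi,\eta$ be the restrictions of the blocks $x,y$ to $E$.*

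*(a) In types I and III, $\operatorname{rk}\xi,\operatorname{rk}\eta\ge2$. In type II, the four entries of $v\eta$ and $w\eta$ are independent for general rows $v,w$.*

*(b) Let $\phi,\psi$ be matrices of linear forms on $E$, of the sizes of $\eta,\xi$, with $\psi=\phi^t$ in types II and III. If $\phi\wedge\xi=\eta\wedge\psi$, then $\phi J=\lambda\eta$ and $J\psi=\lambda\xi$ for some scalar $\lambda$.*

*Proof.* The entries of $\xi$ and $\eta$ together span at least $a+1$ dimensions. With the assumption that $E$ is not ruled, this gives (a) in types I and III. In type II it gives
$$\operatorname{rk}\eta\ge5,\qquad \operatorname{rk}(\eta c)\ge3\quad(0\ne c\in\mathbb C^2).\tag{5}$$
If (a) failed in type II, the blocks $y$ of elements of $E$ would form a thin space of type I. Proposition 5 would give $\operatorname{rk}\eta\le3$, or $\operatorname{rk}(\eta c)\le1$ for some $c\ne0$. Both contradict (5).

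We turn to (b). In type I, $v\eta\wedge v\phi\wedge\xi_j=0$ for all rows $v$ and all $j$. For general $v$, the form $v\eta$ and the $\xi_j$ span at least three dimensions, so $v\eta\wedge v\phi=0$. In type III the same identity follows by multiplying the equation by $v$ and $v^t$. In both cases (F1) and $\operatorname{rk}\eta\ge2$ give $\phi=\lambda\eta$. Likewise $\psi=\lambda'\xi$, and substitution gives $\lambda'=\lambda$.

In type II, $\xi=-\eta^t$, and the equation reads
$$\sum_{i=1}^2(v\phi)_i\wedge(w\eta)_i=\sum_{i=1}^2(w\phi)_i\wedge(v\eta)_i\qquad\text{for all rows }v,w.\tag{6}$$
Let $I_v$ be the span of the entries of $v\eta$. The right side vanishes modulo $I_v$. We claim that $v\phi\equiv0\pmod{I_v}$ for general $v$.

If the two entries of $v\phi$ were independent modulo $I_v$, Cartan's lemma would give $\operatorname{rk}\eta\le4$. Suppose instead that $(v\phi)_i\equiv c_i\theta$, with $c\ne0$ and $\theta\notin I_v$. Then the span $S_c$ of the entries of $\eta c$ lies in $I_v+\mathbb C\theta$. By (5), $\dim S_c=3$ and $I_v\subset S_c$. For each such $c$, this inclusion puts $v$ in a subspace of codimension $\operatorname{rk}\eta-3\ge2$. As $[c]$ ranges over $\mathbb P^1$, these subspaces miss the general $v$. This proves the claim.

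Thus $v\phi=v\eta\Lambda(v)$ for a $2\times2$ matrix $\Lambda(v)$. By (a) and (6), $\Lambda(v)=-\Lambda(w)^t$ for general $v,w$. So $\Lambda$ is constant and skew, which proves (b). ∎

**Proposition 7.** *Let $k\ge a+2$, and in type II let $k\ge7$ or $n=5$. If some tangent space of $X\cap D$ is not ruled, then $F$ is a Mok slice.*

*Proof.* Being ruled is a closed condition. By Corollary 4 and Proposition 5, there is an open set $\Omega\subset X\cap D$ on which the tangent spaces are not ruled and lie in hooks. The pairs consisting of a point and such a hook form an analytic set, proper and surjective over $\Omega$. So on a smaller connected open set we can choose the hook holomorphically.

*Step 1: $X$ lies in a cone.* After permuting coordinates and shrinking $\Omega$, there are holomorphic matrices $f,g$, with $g=f^t$ in types II and III, such that
$$(-f,\ I)\,dZ\begin{pmatrix}-g\\I\end{pmatrix}=0\quad\text{on }\Omega.\tag{7}$$
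Put $P=\binom If$, $Q=(I,g)$, $\xi=dx-Jg\,db$ and $\eta=dy-fJ\,db$. Then
$$dZ=PJQ\,db+\binom0\eta Q+P\,(0,\xi).$$
The exterior derivative of (7) gives $df\wedge\xi=\eta\wedge dg$. By Lemma 6, $df\,J=\lambda\eta$ and $J\,dg=\lambda\xi$ for a holomorphic function $\lambda$. Hence
$$d(PJQ)=\lambda\,(dZ-PJQ\,db).$$

Suppose $\lambda\equiv0$. Then $P$ and $Q$ are constant. The point at infinity $q$ of the line $Z+\mathbb C\,PJQ$ is spanned by the rows of $(0,Q)$ and the vectors $(v,vZ)$ with $vP=0$. By (7) it does not depend on $Z$. So $X\subset\mathcal V_q$.

Otherwise shrink $\Omega$ so that $\lambda$ has no zeros, and put $q=Z-\lambda^{-1}PJQ$. Then $dq=PJQ\,\theta$, where $\theta=d(b-\lambda^{-1})$. Differentiating again and taking the lower left block gives $\eta\wedge\theta=0$. As $\operatorname{rk}\eta\ge2$, we get $\theta=0$. So $q$ is constant, and again $X\subset\mathcal V_q$.

*Step 2: the vertex lies on $\partial D$.* Move a point of $\Omega\setminus\{q\}$ to the origin, arrange $F(0)=0$, and use the coordinates of (4). Then $T_0X\subset\mathcal H$, and Lemma 6(a) shows that $R\not\equiv0$ on $X$. Put $\sigma=1-|\gamma|^2$. Since $|\pi Z|\le\|Z^\flat\|$, equations (3) and (4) give $\sigma\ge0$.

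Suppose $\sigma>0$. View $b,x,y,h$ as rational functions of $z\in\mathbb C^k$. Since $\sigma(1-|b|^2)+|b-\bar\gamma|^2=|h|^2$, equation (4) becomes
$$\sigma(1-|z|^2)+|b-\bar\gamma|^2=|h|^2\Delta,\tag{8}$$
where
$$\Delta=\begin{cases}(1-\sigma|x/h|^2)(1-\sigma|y/h|^2)&\text{in types I and III},\\ \det\big(I_2-\sigma\,y^*y/|h|^2\big)&\text{in type II}.\end{cases}$$
This holds wherever $F$ is regular and $h\ne0$.

By Lemma 6(a) we can choose $a$ algebraically independent functions as follows:

- in type I, one entry of $x/h$ and one of $y/h$;
- in type II, the entries of $vy/h$ and $wy/h$ for suitable rows $v,w$;
- in type III, one entry of $y/h$.

They attain a dense set of values in $\mathbb C^a$. Fix attained values that force $\Delta\ge0$. In type I, take both values large. In type II, take a $2\times2$ matrix with both singular values large. In type III, $\Delta$ is a square, so any value works.

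Fix also an attained value of $b$ on this fibre. We obtain a nonempty locally closed algebraic subset of $\mathbb C^k$ of dimension at least $k-a-1\ge1$. Such a set is unbounded, but (8) bounds $|z|$ on it.

Hence $\sigma=0$, so $q\in\partial D$, and Lemma 2 applies. ∎

## 6. Proof of Theorem C

Let $F$ be of type I, with $k\ge4$ and $F(0)=0$, and suppose it is not a Mok slice. By Proposition 7, all tangent spaces of $X\cap D$ are ruled. The two alternatives in the definition are closed analytic conditions, so one holds everywhere. After transposing, each $T_ZX$ has a hyperplane $E'$ consisting of matrices $\alpha u$, where the column $\alpha$ depends only on $Z$.

By Lemma 1, the closure $L$ of $Z+E'$ lies in $X$. It is a $(k-1)$-dimensional linear subspace of
$$\mathbb P_p=\{q\in S:q\supset p\}\cong\mathbb P(V/p),\qquad p=\{(v,vZ):v\alpha=0\}.$$

**Step 1: these spaces correspond to a pencil of hyperplanes.** First, $X$ lies in no $\mathbb P_p$. Otherwise $p$ is positive, and for a nonzero null vector $\ell\perp p$ we have $q=p+\mathbb C\ell\in\partial D$ and $X\subset\mathcal V_q$.

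Consider all pairs $(p,L)$, where $\dim p=n-1$ and $L\subset X\cap\mathbb P_p$ is linear of dimension $k-1$. A point $Z\in X\cap D$ lies on only one such $L$. Indeed, the tangent spaces of two of them would span $T_ZX$ and meet nontrivially. This forces their spaces $p$ to agree, and Lemma 1 then gives $X\subset\mathbb P_p$.

These pairs form an infinite projective algebraic set. Take an irreducible curve in it, with normalization $C$. The spaces $L_t$, $t\in C$, cover $X$, and a general point lies on $L_t$ for exactly one $t$.

Let $\mathbb C^{1,k}$ be Hermitian space of signature $(1,k)$. Let $\hat\pi:\Lambda^nV\to\mathbb C^{1,k}$ be the linear map taking the Plücker vector of $(I,Z)$ to $(1,\pi Z)$. By (3), it preserves inner products on the cone over $X$.

If $L_t$ meets $D$, then $p_t$ is positive and $p_t^\perp$ has signature $(1,m)$. The linear cone $\hat L_t$ contains a positive vector, so it is nondegenerate. Thus $\hat\pi$ maps $\hat L_t$ isomorphically onto a hyperplane $\Xi_t$ for these $t$, and hence for general $t$.

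Since $\pi|_X$ is birational, a general $(1,z)$ lies in $\Xi_t$ for exactly one $t$. So $C\cong\mathbb P^1$, and the $\Xi_t$ form a pencil. Its axis $\Sigma=\bigcap\Xi_t$ has dimension $k-1\ge3$.

**Step 2: normalizing $p_t$.** Let $t$ be an affine parameter and $\hat p(t)$ a polynomial Plücker vector of $p_t$. Write
$$(\hat\pi|_{\hat L_t})^{-1}\zeta=\hat p(t)\wedge\tilde\psi_t(\zeta),$$
where $\tilde\psi_t:\Xi_t\to V$ is linear and rational in $t$. Restrict $t$ to a small disc on which these data are regular and $L_t$ meets $D$. Let $\psi_t(\zeta)$ be the orthogonal projection of $\tilde\psi_t(\zeta)$ onto $p_t^\perp$. Then
$$\langle\hat p,\hat p\rangle\,\langle\psi_t\zeta,\psi_t\zeta'\rangle=\langle\zeta,\zeta'\rangle.$$

Choose $\zeta_1,\zeta_2\in\Sigma$ with Gram matrix $-I_2$, and put $\hat r=\hat p\wedge\tilde\psi_t\zeta_1\wedge\tilde\psi_t\zeta_2$. Taking Gram determinants gives $\langle\hat p,\hat p\rangle\langle\hat r,\hat r\rangle=1$.

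Since $\hat r$ is rational, $\langle\hat p,\hat p\rangle$ divides in $\mathbb C[t,\bar t]$ the squared modulus of a polynomial in $t$. By unique factorization it is itself such a squared modulus. (A similar argument about units appears in [X].) Rescaling $\hat p$ and $\tilde\psi$ holomorphically, we may assume
$$\langle\hat p(t),\hat p(t)\rangle=1.\tag{9}$$
Now each $\psi_t$ is isometric.

If $n=2$, polarizing (9) shows that the vectors $\hat p(t)-\hat p(t_0)$ span a totally null subspace of $p_{t_0}^\perp$. So they lie on a null line $\mathbb C\ell\subset p_{t_0}^\perp$. All $p_t$ then lie in $q=p_{t_0}+\mathbb C\ell\in\partial D$, and $X\subset\mathcal V_q$. This is excluded, so $n\ge3$.

**Step 3: $\psi_t|_\Sigma$ is constant.** Let $s=\psi_t\zeta$ with $\zeta\in\Sigma$. Let $s'=\psi_t\zeta'(t)$ for a holomorphic section $\zeta'$ of $\Xi_t$. Since $p_t$ varies holomorphically, $\bar\partial s$ and $\bar\partial s'$ lie in $p_t$, and $\partial s\perp p_t$.

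The function $\langle s,s'\rangle=\langle\zeta,\zeta'(t)\rangle$ is antiholomorphic, so $\langle\partial s,s'\rangle=0$. Thus $\partial s$ is orthogonal to every member of $L_t$. One of these is a maximal positive subspace, so $\partial s$ lies in a negative definite subspace.

Apply $\bar\partial$ to $\langle\partial s,s\rangle=0$ and $\partial$ to $\langle\bar\partial s,s\rangle=0$. Subtracting gives
$$\langle\partial s,\partial s\rangle=\langle\bar\partial s,\bar\partial s\rangle.$$
Since $\bar\partial s$ lies in the positive definite space $p_t$, both derivatives vanish. Write $\psi$ for the constant map $\psi_t|_\Sigma$.

**Step 4: conclusion.** Suppose $\Sigma$ contains a nonzero null vector $\zeta$. Put $\ell=\psi\zeta$ and $q_t=p_t+\mathbb C\ell\in\partial D$. The spaces $q_t/\mathbb C\ell$ form a holomorphic curve in the domain $D^I_{n-1,m-1}$ of maximal positive subspaces of $\ell^\perp/\mathbb C\ell$. By (9), the Kähler form of that domain pulls back to zero. So $q_t$ is a constant $q$, and $X\subset\mathcal V_q$. This is excluded.

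Hence $\Sigma$ is negative definite. After automorphisms, $\Sigma=\{(0,0,u)\}$ and $\psi(0,0,u)=(0,u)\in V'\oplus\mathbb C^{k-1}$, where $V'$ has signature $(n,m-k+1)$. Parametrize the pencil by $\Xi_\delta=\mathbb C(1,\delta,0)\oplus\Sigma$. Both $p_\delta$ and $\tilde\psi_\delta(1,\delta,0)$ lie in $V'$, and
$$F(\delta,u)=p_\delta+\mathbb C\big(\tilde\psi_\delta(1,\delta,0)+(0,u)\big).$$
In matrix form this is (1), first on an open set and then on the whole ball.

The map $G$ is an isometry of the disc, so $m-k+1\ge1$. An automorphism of $V'$ arranges $G(0)=0$. Finally,
$$N(G,\alpha u)=(1-|\delta|^2)\big(1-|u|^2\alpha^*(I-GG^*)^{-1}\alpha\big).$$
Thus (1) is an isometry exactly when (2) holds. ∎

## 7. The ruled case in type II

**Proposition 8.** *Let $D=D^{II}_n$, with $n\ge5$ and $k\ge n+1$. If all tangent spaces of $X\cap D$ are ruled, then $F$ is a Mok slice.*

*Proof.* The skew forms vanishing on a hyperplane make up a space $\alpha\wedge\mathbb C^n$ of dimension $n-1$. So $k=n+1$, and each $T_ZX$ contains such a space. Two of them would span $2n-3>n+1$ dimensions. Hence $[\alpha]$ is unique, and it depends holomorphically on $Z$. By Lemma 1, $Z+\alpha\wedge\mathbb C^n\subset X$. Call the closures of these affine spaces *leaves*.

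Normalize so that $F(0)=0$ and $\alpha(0)=e_1$, and put $U=\langle e_2,\dots,e_n\rangle$. Near $0$, the set $T=X\cap\Lambda^2U$ is a smooth surface with tangent plane $E'=T_0X\cap\Lambda^2U$. The nearby leaves $L_G$, $G\in T$, are parametrized by
$$Z=G+(e_1+f(G))\wedge u,\qquad u\in U,$$
where $f:T\to U$ is holomorphic and $f(0)=0$.

Call a point of $L_G$ *focal* if this parametrization has rank $n-1$ there. Equivalently,
$$dG+df\wedge u=0.\tag{10}$$
This notion depends only on the family of leaves, so automorphisms preserve it. We show that $L_0$ has a focal point on $\partial D$.

Let $0\ne\Theta\in E'$ and $\phi=df_0(\Theta)$. Along a curve in $T$ tangent to $\Theta$,
$$Z=e_1\wedge u+t(\Theta+\phi\wedge u)+O(t^2).$$
Thus $Q_2Z=t\,e_1\wedge u\wedge\Theta+O(t^2)$, and $Q_jZ=O(t^2)$ for $j\ge3$. Equation (3) says that $\operatorname{dist}(Z,T_0X)^2=\sum_{j\ge2}(-1)^j\|Q_jZ\|^2$. Comparing coefficients of $|t|^2$ gives
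$$\operatorname{dist}(\phi\wedge u,E')=\|u\wedge\Theta\|\qquad(u\in U).\tag{11}$$

In particular $\phi\ne0$, so $df_0$ is injective. Taking $u=\phi$ gives $\phi\wedge\Theta=0$. So every element of $E'$ is decomposable, and after a unitary change $E'=e_2\wedge\langle e_3,e_4\rangle$.

For $\Theta=e_2\wedge w$ we have $\phi\in\langle e_2,w\rangle$. By linearity, $\phi=\lambda w+l(w)e_2$ for a constant $\lambda$ and a linear form $l$. Taking $u=e_5$ in (11) gives
$$|\lambda|^2|w|^2+|l(w)|^2=|w|^2.$$
A nonzero $w\in\ker l$ gives $|\lambda|=1$, and then $l=0$. So $u=\lambda^{-1}e_2$ solves (10), and $\lambda^{-1}e_1\wedge e_2\in\partial D$ is focal.

The base point was arbitrary, so every nearby $L_G$ has a focal point $q(G)\in\partial D$. Since $df$ has rank two, (10) has at most one solution. Hence the solution $u(G)$ is holomorphic. It is the first row of $q(G)$, so $|u(G)|\le1$, with equality at $G=0$. By the maximum principle $u$ is constant, and (10) gives $dq=0$.

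All nearby leaves therefore pass through one point $q\in\partial D$. So $X\subset\mathcal V_q$, and Lemma 2 applies. ∎

## 8. Proofs of Theorems A and B

**Positive statements.** Rationality is Corollary 4. Now let $k\ge\kappa$.

- In type III, Proposition 7 applies, since no tangent space is ruled.
- In type II, $k\ge n+1$ implies $k\ge6$, and either $k\ge7$ or $n=5$. Propositions 7 and 8 apply.
- In type I, $k\ge4$. By Theorem C, an isometry that is not a Mok slice requires $\min(n,m)\ge3$ and $k\le\max(n,m)$. This is incompatible with $k\ge\kappa$.

**Sharpness.** A holomorphic map $F:\mathbb B^k\to\mathcal M$ with $F(0)=0$ and $N(F(z))=1-|z|^2$ never meets $\partial D$. It is therefore an isometry into $D$.

*Example 1 (known from type IV [CM, UWZ, XY]).* Let $Q$ be the determinant on $\mathcal M_2$, or the Pfaffian in type II. Put $c=\operatorname{diag}(J,J)/\sqrt2$. On the unit ball of $c^\perp\cong\mathbb C^{a+1}$ we have $|Q|<1/2$. Define
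$$F(z)=z+\rho(z)c,\qquad \rho=1-\sqrt{1-2Q(z)}.$$
Then $Q(F)=Q(z)+\rho^2/2=\rho$, so $N(F)=1-\|z\|^2$. Include $\mathcal M_2$ in $\mathcal M$ as the leading block.

The restriction of $F$ to a general linear subspace of any positive dimension is irrational. This completes Theorem B. By Lemma 2 it also shows that $\kappa$ is sharp for $D^I_{2,m}$ and $D^{III}_n$.

*Example 2.* For $3\le n\le m$ and $u\in\mathbb C^{m-1}$, put
$$F(\delta,u)=\begin{pmatrix}0&u\\ \vdots&\vdots\\0&\delta^{n-2}u\\ \delta&\delta^{n-1}u\end{pmatrix}.$$
This has the form (1), and (2) is the identity
$$\sum_{j=0}^{n-2}|\delta|^{2j}+\frac{|\delta|^{2n-2}}{1-|\delta|^2}=\frac1{1-|\delta|^2}.$$
So $F:\mathbb B^m\to D^I_{n,m}$ is an isometry. Its restriction to a general linear subspace of any dimension $1\le k\le m$ is a polynomial of degree $n\ge3$ fixing $0$. By Lemma 2, it is not a Mok slice.

*Example 3.* For $n\ge5$ and $z\in\mathbb B^n$, put
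$$t=\frac{z_1}{1-z_3},\qquad r=\frac{z_2(1-z_3)}{1-z_3^2+2z_1z_4},\qquad u=\sum_{j\ge3}z_je_j.$$
These are holomorphic, since $|z_3^2-2z_1z_4|\le|z|^2$. Define
$$G=(te_1-re_4)\wedge e_3,\qquad \alpha=-te_1+e_2+2rt\,e_3-re_4,\qquad F=G+\alpha\wedge u.$$
The nonzero entries above the diagonal are
$$F_{13}=z_1,\quad F_{34}=z_2,\quad F_{23}=z_3,\quad F_{24}=z_4,\quad F_{14}=-tz_4,$$
and $F_{ij}=\alpha_iz_j$ for $i\le4<j$. Hence
$$\|F\|^2=|z|^2+|tz_4|^2+(|\alpha|^2-1)\sum_{j\ge5}|z_j|^2.$$

Write $e_{ijl}=e_i\wedge e_j\wedge e_l$. Then $G\wedge\alpha=-te_{123}-2rt\,e_{134}+re_{234}$, whose squared norm is $|\alpha|^2-1$. So $Q_2F=G\wedge\alpha\wedge u$ satisfies $\|Q_2F\|^2=\|F\|^2-|z|^2$, while $Q_jF=0$ for $j\ge3$. Thus $F:\mathbb B^n\to D^{II}_n$ is an isometry.

On a general line through $0$, the entry $F_{45}=-rz_5$ has two distinct finite poles. Lemma 2 allows a Mok slice at most one. So the restriction of $F$ to a general linear subspace of any dimension $1\le k\le n$ is not a Mok slice. This completes the proof of Theorem A. ∎

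## References

[B] R. Bryant, *Rigidity and quasi-rigidity of extremal cycles in Hermitian symmetric spaces*, arXiv:math/0006186.

[C] S. T. Chan, *On the structure of holomorphic isometric embeddings of complex unit balls into bounded symmetric domains*, Pacific J. Math. 295 (2018), 291–315.

[CM] S. T. Chan and N. Mok, *Holomorphic isometries of $\mathbb B^m$ into bounded symmetric domains arising from linear sections of minimal embeddings of their compact duals*, Math. Z. 286 (2017).

[DY] C. Ding and Y. Yuan, *On Mok's uniqueness problem of holomorphic isometries from complex unit balls of maximal dimension into classical domains*, arXiv:2610.15637.

[M1] N. Mok, *Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric*, J. Eur. Math. Soc. 14 (2012).

[M2] N. Mok, *Holomorphic isometries of the complex unit ball into irreducible bounded symmetric domains*, Proc. Amer. Math. Soc. 144 (2016).

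[UWZ] H. Upmeier, K. Wang and G. Zhang, *Holomorphic isometries from the unit ball into symmetric domains*, Int. Math. Res. Not. (2019); arXiv:1603.03639.

[X] M. Xiao, *Componentwise rigidity of holomorphic isometric maps between bounded symmetric domains with negative conformal factors*, arXiv:2609.24013.

[XY] M. Xiao and Y. Yuan, *Holomorphic maps from the complex unit ball to Type IV classical domains*, J. Math. Pures Appl. 133 (2020); arXiv:1606.04806.

[Y] Yang, *Some rigidity results about holomorphic isometric embeddings from complex unit balls into bounded symmetric domains*, Ph.D. thesis, 2017 (as cited in [DY]).
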